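\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{{\bf L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\w}{{\bf w}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\bf Sharp metric entropy estimates for scalar conservation laws with general nonconvex flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the number of bits needed to describe, within $\ve$ in $\LL^1$, the entropy solutions at a positive time of a one-dimensional scalar conservation law. For every $C^1$ flux without affine parts, this number is given, up to a power of $\log(1/\ve)$, by a minimal mean cycle problem for a cost which generalizes Oleinik's inequality. For fluxes with finitely many inflection points, of arbitrary degeneracy, the formula is explicit and no logarithm is lost. The upper and lower bounds involve scales whose ratio is arbitrarily close to one, so they remain sharp at flat inflection points. This answers a question of Capuani, Dutta and Nguyen, up to the logarithmic factor in the general case. We also show that the usual modulus of nonlinearity of the flux does not suffice to determine the entropy.
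\end{abstract}

\section{Introduction}

Metric entropy measures how compact a set is by the number of bits required to specify its elements with a given accuracy. The notion goes back to Kolmogorov and Tikhomirov \cite{KT}.

\begin{definition}
Let $K$ be a totally bounded subset of a metric space $E$. The $\ve$-entropy $\HH_\ve(K)$ is the logarithm in base $2$ of the least number of closed balls of $E$ with radius $\ve$ that cover $K$.
\end{definition}

Lax \cite{Lax} proposed this quantity as a benchmark for the resolution of numerical methods for
\begin{equation}\label{CL}
u_t+f(u)_x~=~0,\qquad t>0,~x\in\R.
\end{equation}
If $f$ is uniformly convex, the $\ve$-entropy in $\LL^1$ of the set of solutions at a time $T>0$ has order $1/\ve$. The upper bound is due to De Lellis and Golse \cite{DLG}, and the lower bound to Ancona, Glass and Nguyen \cite{AGN1}. Related estimates are known for systems \cite{AGN2}, for convex Hamilton--Jacobi equations \cite{ACN,BN} and for numerical schemes \cite{ABC}. Strictly convex fluxes, and fluxes with one inflection point of finite order, were treated in \cite{AGN3} by means of a BV bound on $f'(u)$.
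\medskip

Compactness holds as soon as $f$ is {\it weakly genuinely nonlinear}, that is, not affine on any interval \cite{Ta}. However, the BV bound on $f'(u)$ can fail already for a single flat inflection point \cite{Ma}, and quantitative estimates in this generality were asked for in \cite{AGN3}. Marconi \cite{Ma} bounded a generalized variation of the solutions in terms of $\dd(h)$, the least uniform distance of $f$ from an affine function on an interval of length $h$. Capuani, Dutta and Nguyen \cite{CDN} computed the entropy of classes of bounded generalized variation, and deduced an upper bound of order $1/(\ve\,\Phi(c\ve))$, where $\Phi$ is the convex envelope of $\dd$. They obtained the exact order for smooth fluxes with polynomial degeneracy, and left open the problem of sharp estimates for general weakly genuinely nonlinear fluxes.
\medskip

The present paper is devoted to this problem. Let $\WW$ be the set of restrictions to $[-L,L]$ of all entropy solutions at time $T$ with data bounded by $M$. Denote by $\w(a,b)$ the least width needed to pass from the state $a$ to the state $b$ in a solution which keeps both states for a unit time (Definition \ref{defw}), and put
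\begin{equation}\label{lambda}
\lambda(r)~=~\inf_{v_0,v_1,\dots,v_k=v_0}~\frac{\w(v_0,v_1)+\dots+\w(v_{k-1},v_k)}{\mathrm{Card}\{i~|~|v_i-v_{i-1}|\geq r\}}\,.
\end{equation}
Theorem \ref{main} states that, for every weakly genuinely nonlinear $f\in C^1$ and every $\delta\in(0,1)$,
\[
\frac{1}{\lambda((1+\delta)\ve/L)}~\lesssim~\HH_\ve(\WW)~\lesssim~\frac{\log^4(1/\ve)}{\lambda((1-\delta)\ve/L)}\qquad\text{as }\ve\to0.
\]
If $f$ has finitely many inflection points, Theorem \ref{explicit} gives the same bounds without the logarithm and with $\dd(r)/r$ in place of $\lambda(r)$. The factors $1\pm\delta$ matter for flat fluxes, where multiplying $\ve$ by a constant can raise the entropy to a power. For example, if $f'(u)=\exp(-|u|^{-\gamma})$, we find
\[
\ln\HH_\ve~\sim~(2L/\ve)^{\gamma},
\]
both for $\WW$ and for the set of compactly supported solutions considered in \cite{AGN3,CDN}.

For general fluxes the function $\dd$ is not enough. We exhibit pairs of fluxes with comparable $\dd$ whose $\ve$-entropies differ by a factor of almost $1/\ve$. We do not have a closed formula for $\lambda$ in general, and we do not know the best power of the logarithm in Theorem \ref{main}.
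\medskip

The main difficulty is that a shock of a nonconvex law can emit new waves. A profile may therefore have many more steps than it has degrees of freedom, and its generalized variation overestimates the information it carries. We show that the emitted waves of each monotone piece account for only a logarithmic number of degrees of freedom. The others belong to states that survive from the initial time, and these are counted by $\lambda$. The proof uses the enumeration of waves of Bianchini and Modena \cite{BM} and the technique of shifting fronts (see \cite{Br}). Our count of oscillations starts from a local form of Marconi's length estimate \cite{Ma}.
\medskip

Section 2 introduces $\w$ and $\lambda$ and contains the estimates on oscillations. In Section 3 we state the main results, prove the upper and the lower estimates, and apply them to oscillating fluxes.

\section{Notations and preliminaries}

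We fix $L,M,T>0$ and a flux $f\in C^1([-M,M])$ that is not affine on any interval. All solutions take values in $[-M,M]$. We write:
\begin{itemize}
\item $f'_M=\max|f'|$ and $\ell=L+Tf'_M$;
\item $S_t$ for the semigroup of entropy solutions of \eqref{CL};
\item $\WW=\WW_{[L,M,T]}=\{(S_Tu_0)|_{[-L,L]}~|~\|u_0\|_{\LL^\infty}\le M\}$, a subset of $\LL^1([-L,L])$;
\item $\mathcal U=\{u_0~|~\|u_0\|_{\LL^\infty}\le M,~\mathrm{Supp}(u_0)\subseteq[-L,L]\}$ and $\KK=\KK_{[L,M,T]}=S_T(\mathcal U)\subset\LL^1(\R)$;
\item $c,C$ for positive absolute constants, with subscripts showing any other dependence.
\end{itemize}
A {\it run} of a step function is a maximal string of consecutive jumps with the same sign.

\subsection{Entropy solutions and polygonal approximation}

The semigroup $S_t$ preserves order, is an $\LL^1$-contraction, and has propagation speed at most $f'_M$ \cite{Kr}. A function $u$ is an entropy solution if and only if it has a {\it potential} $U$, with $U_x=u$ and $U_t=-f(u)$, which is a viscosity solution of $U_t+f(U_x)=0$ (see \cite{KR}). In particular, potentials satisfy the comparison principle on rectangles, and they are stable under locally uniform convergence of $U$ and $f$.

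Let $f_\nu$ be piecewise affine interpolants of $f$ on finite grids whose mesh tends to zero, and let $S_t^\nu$ be their semigroups. A {\it $\nu$-solution} is an entropy solution with flux $f_\nu$ whose datum is a compactly supported step function. It is piecewise constant, with finitely many states, straight fronts and interactions. Every solution of \eqref{CL} with datum in $\mathcal U$ is the limit in $C([0,T],\LL^1)$ of $\nu$-solutions with data in $\mathcal U$ (see \cite{Da,HR}).

The intervals between consecutive fronts are called {\it cells}. The speed of a front with left state $a$ and right state $b$ is the slope of the chord of $f_\nu$ between $a$ and $b$. The graph of $f_\nu$ lies above this chord if $a<b$, and below it if $a>b$. For a level $v$, set
\[
\Phi_v(t,x)~=~U(t,x)-vx+f_\nu(v)\,t.
\]
Along a front,
\begin{equation}\label{chord}
\frac{d}{dt}\Phi_v~=~f_\nu(v)-\mathrm{chord}(v).
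\end{equation}

We shall also use the following bound from \cite{BKP}: the functions on $\R$ with support in $[-\ell,\ell]$ and total variation at most $V$ form a set whose $\ve$-entropy in $\LL^1$ is at most $CV\ell/\ve$.

\subsection{Two measures of nonlinearity}

For $0<h\le2M$, let
\[
\dd(h)~=~\min_{I\subseteq[-M,M],~|I|=h}~\min_{g~\mathrm{affine}}\|f-g\|_{\LL^\infty(I)},\qquad \sigma(h)~=~\frac{\dd(h)}{h}\,,
\]
where $I$ denotes an interval. The function $\dd$ is positive and nondecreasing. Moreover $\sigma\le f'_M\le\ell/T$, and $f'$ oscillates by at least $\sigma(h)$ on every interval of length $h$. Hence $\sigma(h)\to0$ as $h\to0$.

\begin{definition}\label{defw}
For $a,b\in[-M,M]$, let $\w(a,b)$ be the infimum of all $w\ge0$ for which there is an entropy solution of \eqref{CL} on $[0,1]\times\R$ with
\[
u(t,x)=a\quad\text{for }x<f'(a)(t-1),\qquad u(t,x)=b\quad\text{for }x>w+f'(b)(t-1).
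\]
For $0<r\le 2M$, a step of a chain $v_0,\dots,v_k$ in $[-M,M]$ is {\rm long} if $|v_i-v_{i-1}|\ge r$. We define $\lambda(r)$ by \eqref{lambda}, the infimum being taken over closed chains with at least one long step.
\end{definition}

For convex $f$ one has $\w(a,b)=(f'(b)-f'(a))^+$, which expresses Oleinik's inequality. In general, the solution of the Riemann problem shows that $\w\le 2f'_M$. Adding an affine function to $f$ does not change $\w$, and $\lambda$ is nondecreasing.

\begin{lemma}\label{ls}
For $0<h\le2M$ and $0<\delta<1$, one has $\lambda((1-\delta)h)\le 36\,\sigma(h)/\delta$.
\end{lemma}

\noindent{\bf Proof. 1.} Suppose that $|f|\le D$ on $I=[\alpha,\beta]$, and that $\alpha<a<b<\beta$ and $\omega>0$ satisfy
\begin{equation}\label{ek}
f(v)\ge f(\xi)-\omega|v-\xi|\quad(v\in I,~\xi\in\{a,b\}),\qquad \omega\cdot\min\{a-\alpha,\beta-b\}\ge2D.
\end{equation}
We claim that
\begin{equation}\label{return}
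\w(a,b)\le2\omega,\qquad \w(b,a)\le4\omega.
\end{equation}
By \eqref{ek}, $|f'(a)|,|f'(b)|\le\omega$. Also, an increasing Riemann fan with values in $I$ has speeds at least $-\omega$ if it starts from $a$ or $b$, and at most $\omega$ if it ends at $a$ or $b$. This gives the first inequality.

For the second, let $u_0$ take the values $b,\beta,\alpha,a$ in this order, with jumps at $-\omega,0,\omega$. Let $U$ be the potential of the solution, and let $A$ be the affine solution which agrees with $U$ far to the left. At time $0$ we have $U\ge A$ for $x\le0$, and $U-A\ge2D$ at $x=0$. Since $|U_t|,|A_t|\le D$, we get $U\ge A$ on $[0,1]\times\{0\}$, and then on $[0,1]\times(-\infty,0]$ by comparison. On the other hand, comparison with the Riemann fan from $b$ to $\beta$ gives $(U-A)_x=u-b\le0$ for $x<-\omega(1+t)$. Hence $u=b$ in this region. In the same way $u=a$ for $x>\omega(1+t)$, and \eqref{return} follows.
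\medskip

{\bf 2.} Choose $I$ of length $h$ and subtract an affine function from $f$, so that $|f|\le D=\dd(h)$ on $I$. Put $\omega=12\sigma(h)/\delta$. Let $a$ and $b$ minimize $f(v)+\omega|v-z|$ over $I$, for $z=\alpha+\delta h/3$ and $z=\beta-\delta h/3$ respectively. Each minimizer lies within $2D/\omega=\delta h/6$ of its $z$. Thus \eqref{ek} holds and $b-a\ge(1-\delta)h$. The chain $a,b,a$ gives $\lambda((1-\delta)h)\le3\omega$. \qed

\subsection{Oscillations of solutions}

\begin{lemma}\label{curves}
Let $u$ be a $\nu$-solution. At a time $\bar t>0$, mark finitely many continuity points, alternately {\rm low} and {\rm high}, so that each high value exceeds the neighbouring low values. There are ordered continuous curves on $[0,\bar t]$ that end at these points, lie inside cells except at finitely many times, and have the following properties outside those times.
\begin{itemize}
\item[(a)] $u$ is nondecreasing in time along low curves and nonincreasing along high curves.
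\item[(b)] The maximum of $u(t,\cdot)$ between two consecutive low curves is nonincreasing, and its minimum between two consecutive high curves is nondecreasing.
\item[(c)] Let $\gamma\le\gamma'$ be neighbouring curves, and let $v$ lie between their final values. If $\gamma$ is low, then $\min_{[\gamma(t),\gamma'(t)]}\Phi_v(t,\cdot)$ is nondecreasing. If $\gamma$ is high, then $\max_{[\gamma(t),\gamma'(t)]}\Phi_v(t,\cdot)$ is nonincreasing.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Follow each marked cell backward in time. If it shrinks to an interaction point, continue in one of the two outer cells of the interaction: the lower one for a low curve, the higher one for a high curve. The states leaving an interaction are monotone from left to right. Hence (a) holds and neighbouring curves keep their order.

The rule for one curve does not involve the others. We may thus start a new high curve, at any time, from a maximum point between two low curves. This gives the first part of (b), and the second is symmetric.

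In (c) we may assume by continuity that $v$ is not a state of $u$. The minimum is then attained at a front that crosses $v$ upward, and the maximum at a front that crosses $v$ downward. The claim follows from \eqref{chord}. \qed
\medskip

From now on a scale $0<r\le M$ is fixed, and $\nu$ is so large that $\|f-f_\nu\|_{\LL^\infty}\le\dd(r)/2$. Sums over dyadic scales $2^jh$ run over the integers $j\geq0$ with $2^jh\le2M$. We set
\[
\Theta(h)~=~\sum_j\frac1{\sigma(2^jh)}\,.
\]

\begin{lemma}\label{life}
Let $u$ be a $\nu$-solution with datum in $\mathcal U$, and let $0<\bar t\le T$. Let $y_0<x_1<y_1<\dots<x_k<y_k$ be continuity points of $u(\bar t,\cdot)$ with
\begin{equation}\label{peaks}
u(\bar t,x_i)~\ge~\max\{u(\bar t,y_{i-1}),u(\bar t,y_i)\}+h_i,\qquad h_i\ge r.
\end{equation}
Then $\sum_i1/\Theta(h_i)\le C\ell/\bar t$. The same holds with $-u$ in place of $u$ in \eqref{peaks}.
\end{lemma}

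\noindent{\bf Proof. 1.} Draw the low curves from the points $y_i$. They can be kept in $[-2\ell,2\ell]$. Fix $i$. Let $w_i(t)$ be the distance between the two curves that enclose $x_i$, let $q(t)$ be the larger of the values of $u$ on them, and let $p(t)$ be the maximum of $u$ between them. By Lemma \ref{curves}, $h(t)=p(t)-q(t)$ is nonincreasing and at least $h_i$.

Given $t_1<t_2$, draw a high curve $\pi$ from a maximum point at time $t_2$, and let $v\in[q(t_2),p(t_2)]$. At time $t_1$ we have $\partial_x\Phi_v\le h(t_1)$ between the low curves. Applying (c) on both sides of $\pi$, we obtain
\[
|\Phi_v(t_2,\pi(t_2))-\Phi_v(t_1,\pi(t_1))|~\le~h(t_1)w_i(t_1).
\]
The difference on the left is $(t_2-t_1)f_\nu(v)$ plus an affine function of $v$. Therefore
\begin{equation}\label{length}
(t_2-t_1)\,\dd(h(t_2))~\le~2h(t_1)w_i(t_1).
\end{equation}

{\bf 2.} Let $\tau_j$ be the length of the time interval on which $2^jh_i\le h(t)<2^{j+1}h_i$. By \eqref{length}, $w_i\ge\tau_j\sigma(2^jh_i)/8$ on the first half of this interval. The Cauchy--Schwarz inequality gives
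\[
\bar t^{\,2}~\le~\Theta(h_i)\sum_j\tau_j^2\,\sigma(2^jh_i)~\le~16\,\Theta(h_i)\int_0^{\bar t}w_i(t)\,dt.
\]
Divide by $\Theta(h_i)$, sum over $i$ and use $\sum_iw_i\le4\ell$. \qed
\medskip

For a step function $u$, let $N_h(u)$ be the largest $k$ for which there are points $y_0<x_1<\dots<x_k<y_k$ with $u(x_i)\ge\max\{u(y_{i-1}),u(y_i)\}+h$. For $a<b$, let $X(u;a,b)$ be the number of crossings of $[a,b]$, namely the largest $k$ such that $u$ is alternately less than $a$ and greater than $b$, in either order, at $k+1$ ordered points. Lemma \ref{life} gives
\begin{equation}\label{Nh}
N_h(u(\bar t,\cdot))~\le~C\,\Theta(h)\,\ell/\bar t\qquad\text{for }h\ge r.
\end{equation}
The next construction is familiar from the theory of truncated variation \cite{Lo}. The last estimate in it is close to the decomposition into undulations in \cite{Ma}.

\begin{lemma}\label{play}
Let $u$ be a step function with $|u|\le M$ and support in $[-\ell,\ell]$. There is a step function $q$ with the same two properties, which has at most $2N_r(u)+4$ runs and satisfies $\|u-q\|_{\LL^1}\le r\ell$ and
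\[
TV(q)~\le~\int_\R X(u;a,a+r)\,da+CM,\qquad TV(q)~\le~C\sum_j2^jr\,N_{2^jr}(u)+CM.
\]
\end{lemma}

\noindent{\bf Proof.} Start from $q=0$. On each successive interval where $u$ is constant, let $q$ be the point of $[u-r/2,u+r/2]$ nearest to its previous value. Finally, reset $q=0$ for $x>\ell$. Then $\|u-q\|_{\LL^1}\le r\ell$.

Apart from the reset, $u=q+r/2$ after each upward jump of $q$, and $u=q-r/2$ after each downward jump. Thus $u$ crosses $[a,a+r]$ between two consecutive crossings of the level $a+r/2$ by $q$. Integration in $a$ gives the first bound on $TV(q)$. For the same reason, the values of $u$ at the ends of the runs of $q$ form an alternating sequence $z$ with gaps larger than $r$. This bounds the number of runs, and shows that $TV(q)\le TV(z)+CM$ and $N_h(z)\le N_{\max\{h,r\}}(u)$.

It remains to check that $TV(z)\le2\int_0^\infty N_h(z)\,dh+4M$. Delete the interior peak whose height $s$ above its higher neighbour is smallest, and pass again to the alternating sequence of extrema. This lowers the variation by $2s$. It lowers $N_h$ by at least one for $h\le s$, and does not raise it for other $h$. When no interior peak is left, the variation is at most $4M$. \qed

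\section{The $\ve$-entropy for sets of entropy solutions}

\subsection{Main results}

In the two theorems below, $0<\delta<1$, $0<\ve\le ML$, and
\[
r_\pm~=~(1\pm\delta)\,\frac{\ve}{L}\,.
\]

\begin{theorem}\label{main}
Assume that $f\in C^1([-M,M])$ is not affine on any interval. Then $\lambda$ is positive and
\begin{equation}\label{m1}
\frac{c_\delta\,L}{T\,\lambda(r_+)}-1~\le~\HH_\ve(\WW)~\le~\frac{C_\delta\,\ell}{T\,\lambda(r_-)}\cdot\log^4\left(\frac{2ML}{\ve}\right).
\end{equation}
The upper bound also holds for $\KK$.
\end{theorem}

\begin{theorem}\label{explicit}
Under the same assumption,
\begin{equation}\label{m2}
\frac{c_\delta\,L}{T}\cdot\sup_{r_+\le h\le2M}\frac1{\sigma(h)}-1~\le~\HH_\ve(\WW)~\le~\frac{C_\delta\,\ell}{T}\cdot\sum_j\frac{2^j}{\sigma(2^jr_-)}\,.
\end{equation}
If $[-M,M]$ is the union of $n$ intervals on each of which $f$ is convex or concave, then
\begin{equation}\label{m3}
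\frac{c_\delta\,L}{T\,\sigma(r_+)}-1~\le~\HH_\ve(\WW)~\le~\frac{C_{\delta,n}\,\ell}{T\,\sigma(r_-)}\,.
\end{equation}
Both upper bounds also hold for $\KK$.
\end{theorem}

For instance, if $\sigma(h)$ is comparable to $h^p$ with $p>1$, then $\HH_\ve(\WW)$ has order $\ve^{-p}$, whatever the number of inflection points. The general upper bound of \cite{CDN} has order $\ve^{-p-2}$ in this case.

Lower bounds for $\KK$ follow from the finite speed of propagation:
\begin{equation}\label{KW}
\HH_\ve(\KK_{[L,M,T]})~\ge~\HH_\ve(\WW_{[L-Tf'_M,M,T]})\qquad\text{if }Tf'_M<L.
\end{equation}
A restriction of this kind is natural, since compactly supported solutions decay and eventually do not see the flux far from $0$. It is not needed when the degeneracy is located at $0$, as in \cite{AGN3}.

\begin{corollary}\label{cor}
Let $L,M,T>0$ be arbitrary.
\begin{itemize}
\item[(i)] If $f\in C^2$ and $0$ is the only zero of $f''$, then \eqref{m3} holds for $\KK$ as well, for all small $\ve$.
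\item[(ii)] If $f'(u)=\exp(-|u|^{-\gamma})$ with $\gamma>0$, then
\[
\lim_{\ve\to0}\ve^\gamma\ln\HH_\ve(\KK)~=~\lim_{\ve\to0}\ve^\gamma\ln\HH_\ve(\WW)~=~(2L)^\gamma.
\]
\item[(iii)] For every $f\in C^\infty$ without affine parts and every $\delta\in(0,1)$, as $\ve\to0$,
\[
(1-o(1))\ln\frac1{\sigma(r_+)}~\le~\ln\HH_\ve(\WW)~\le~(1+o(1))\ln\frac1{\sigma(r_-)}\,.
\]
\end{itemize}
\end{corollary}

\noindent{\bf Proof.} (i) We may assume $f'(0)=0$. Choose $M_0\le M$ so small that $(1+\delta)(L-Tf'_{M_0})\ge(1+\delta/2)L$. For small $h$, the minimum defining $\dd(h)$ is attained inside $[-M_0,M_0]$. Apply \eqref{KW} and \eqref{m2} with $M_0$ and $\delta/2$.

(ii) The interval $[-h/2,h/2]$ gives $\sigma(h)\le\exp(-(2/h)^\gamma)$. For $0<\kappa<1/2$, every interval of length $h$ contains one of length $\kappa h$ on which $|u|\ge(1/2-\kappa)h$. Bounding $|f''|$ from below there, we find $\ln(1/\sigma(h))\sim(2/h)^\gamma$. Use (i) and \eqref{m3}, and let $\delta\to0$.

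(iii) If $f''$ has finitely many zeros, use \eqref{m3}. Otherwise $f''$ has a zero of infinite order, so $\sigma(h)=O(h^p)$ for every $p$. The sum in \eqref{m2} is at most $C(M/r_-)^2/\sigma(r_-)$, and the claim follows. \qed
\medskip

The upper bounds are consequences of the following statement.

\begin{proposition}\label{up}
For $0<r\le M$ and $0<\delta<1$, the quantity $(T/\ell)\cdot\HH_{(1+2\delta)r\ell}(\KK)$ is bounded by each of
\[
\text{\rm(A)}~~C_\delta\sum_j\frac{2^j}{\sigma(2^jr)}\,,\qquad\text{\rm(B)}~~\frac{C_{\delta,n}}{\sigma(r)}\,,\qquad\text{\rm(C)}~~\frac{C_\delta\log^4(2M/r)}{\lambda((1-\delta)r)}\,,
\]
where {\rm(B)} requires the hypothesis of \eqref{m3}.
\end{proposition}

Indeed, let $\delta'=\delta/12$ and $\tau=\min\{T,\delta'L/f'_M\}$. Both $\WW$ and $\KK$ are contained in images of $\KK_{[L+\tau f'_M,M,\tau]}$ under contractions: restriction to $[-L,L]$ in the first case, and $S_{T-\tau}$ in the second. For this set, $\ell$ is replaced by a number $\ell'\le(1+2\delta')L$, and $\ell'/\tau\le C_\delta\ell/T$. Apply Proposition \ref{up} with $\delta'$, taking $r=r_-$ in (A) and (B), and $r=(1-\delta/2)\ve/L$ in (C). This gives the upper bounds in \eqref{m1}--\eqref{m3}.

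Let $\KK^\nu$ be the set of $\nu$-solutions at time $T$ with data in $\mathcal U$. To prove Proposition \ref{up}, it suffices to establish the same bounds for $\KK^\nu$, with radius $(1+\delta)r\ell$ and $\nu$ large. Since $r$ is arbitrary, (A) then bounds the size of the separated subsets of $\KK$. So $\KK$ has arbitrarily fine finite nets, and each of them is close to $\KK^\nu$ for large $\nu$.

\subsubsection{Upper estimate in terms of $\sigma$}

Let $u$ be a $\nu$-solution with datum in $\mathcal U$, and let $q$ be obtained from $u(T,\cdot)$ by Lemma \ref{play}. We shall bound $TV(q)$ and then cover the possible functions $q$ by balls of radius $\delta r\ell$, using \cite{BKP}.
\medskip

\noindent{\bf Proof of (A).} By \eqref{Nh} and Lemma \ref{play},
\[
TV(q)~\le~\frac{Cr\ell}{T}\sum_j\frac{2^j}{\sigma(2^jr)}+CM.
\]
Since $\sigma\le\ell/T$, the term $CM$ is absorbed by the last term of the sum. \qed
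\medskip

\noindent{\bf Proof of (B).} We include the endpoints of the $n$ intervals in the grid of $f_\nu$. Put $V=r\ell/(T\sigma(r))$. We must show that $TV(q)\le C_nV$.
\medskip

{\bf 1.} We first claim that
\begin{equation}\label{grow}
\sigma(h)~\ge~c_n\,\frac hr\,\sigma(r)\qquad\text{for }r\le h\le2M.
\end{equation}
For $h<3nr$ this follows from the monotonicity of $\dd$. Otherwise, an optimal interval of length $h$ contains an interval of length $h/n$ on which $f'$ is monotone. On the middle third of the latter, the oscillation of $f'$ is at most $12n\sigma(h)$, by convexity or concavity. It is also at least $\lfloor h/(3nr)\rfloor\sigma(r)$. This proves \eqref{grow}.

It follows that $M\le C_nV$ and $\Theta(h)\le C_nr/(h\sigma(r))$. At times $\bar t\ge T/3$, Lemma \ref{life} therefore reads $\sum_ih_i\le C_nV$. In particular,
\begin{equation}\label{X1}
X(u(T);a,a+r)~\le~C_nV/r\qquad\text{for all }a.
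\end{equation}
Fix a time $\bar t\in[T/3,T/2]$ without interactions, and a level $z$. Apply the same bound to the bounded components of $\{u(\bar t)\ge z\}$ of height at least $r$ above $z$, and symmetrically to those of $\{u(\bar t)\le z\}$. This gives
\begin{equation}\label{X2}
\int_r^{2M}\big[X(u(\bar t);z,z+h)+X(u(\bar t);z-h,z)\big]\,dh~\le~C_nV.
\end{equation}

{\bf 2.} Suppose that $f$ is convex on $[z,z']$ and that $[a,a+r]\subseteq[z,z']$. An upward crossing of $[a,a+r]$ by $u(T)$ consists of a cell with value below $a$, a possibly empty string of cells with values in $[a,a+r]$, and a cell with value above $a+r$. For the $i$-th of these $k$ crossings, mark a low point $y_i$ and a high point $x_i$ arbitrarily close to the ends of the string. Let $\gamma_i$ and $\pi_i$ be the curves given by Lemma \ref{curves}.

Call an index $1<i<k$ {\it good} if $u(\bar t)\ge z$ between $\pi_{i-1}$ and $\pi_i$, and $u(\bar t)\le z'$ between $\gamma_i$ and $\gamma_{i+1}$. The number of other indices is at most
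\begin{equation}\label{bad}
2+X(u(\bar t);z,a+r)+X(u(\bar t);a,z').
\end{equation}
If $i$ is good, Lemma \ref{curves}(b) shows that $u\in[z,z']$ between $\gamma_i$ and $\pi_i$ for $\bar t\le t\le T$. By convexity, the chord of each upward front in this region agrees with $f_\nu$ between its two states. Set $P(t,v)=\max_{x\in[\gamma_i(t),\pi_i(t)]}(vx-U(t,x))$. Then \eqref{chord} gives
\[
P(T,v)~=~P(\bar t,v)+(T-\bar t)f_\nu(v)\qquad\text{for }v\in[a,a+r].
\]
All three functions of $v$ are convex, and the slopes of $P(T,\cdot)$ lie in $[y_i,x_i]$. Hence $x_i-y_i\ge T\sigma(r)/4$. Letting the marked points approach the strings, we see that $k$ exceeds \eqref{bad} by at most
\[
\frac{4}{T\sigma(r)}\,\big|\{x\in[-\ell,\ell]~|~a\le u(T,x)\le a+r\}\big|.
\]
The integral of this quantity in $a$ is at most $8V$. Since $X(u(T);a,a+r)\le2k+1$, \eqref{X2} yields
\[
\int_z^{z'-r}X(u(T);a,a+r)\,da~\le~C_nV.
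\]

{\bf 3.} Intervals of concavity are treated in the same way, using downward crossings. The remaining values of $a$ have measure at most $nr$, and \eqref{X1} applies to them. Lemma \ref{play} now gives $TV(q)\le C_nV$. \qed

\subsubsection{Upper estimate in terms of $\lambda$}

We may assume $\lambda((1-\delta)r)>0$, since otherwise (C) is empty. We begin by counting the states that survive for a given time. A cell {\it persists} up to time $\tau$ if it can be followed continuously on $(0,\tau]$ with a constant state. Its length may vanish at isolated times.

\begin{lemma}\label{core}
Let $0<\tau\le T$. For $\nu$ large, the following holds for every $\nu$-solution. If $v_0,\dots,v_k$ are the states, from left to right, of cells that persist up to time $\tau$ and then lie in $[-2\ell,2\ell]$, then at most $6\ell/(\tau\lambda(r))$ of the steps of this chain are long.
\end{lemma}

\noindent{\bf Proof.} Otherwise, along a sequence $\nu\to\infty$, we can select $K=\lfloor6\ell/(\tau\lambda(r))\rfloor+1$ long steps. Keep only the cells involved in them, and choose a point $x_i$ in each at time $\tau$. Along a subsequence, the number of cells is constant and the states $v_i$ and the points $x_i$ converge.

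By the chord condition and the continuity of $f'$, the left boundary of a cell with state $v$ has speed at least $f'(v)-o(1)$, and its right boundary has speed at most $f'(v)+o(1)$. Thus the line $x=x_i+f'(v_i)(t-\tau)$ stays within $o(1)$ of the $i$-th cell for $t\le\tau$.

Replace the solution by $v_{i-1}$ to the left of cell $i-1$, and by $v_i$ to the right of cell $i$. The result is an entropy solution for $f_\nu$, because its fronts are admissible. Passing to the limit in the potentials and rescaling, we get $\w(v_{i-1},v_i)\le(x_i-x_{i-1})/\tau$ for the limit states and points. Closing the chain costs at most $2f'_M\le2\ell/\tau$. Hence $K\lambda(r)\le6\ell/\tau$, a contradiction. \qed
\medskip

The next lemma is the main step. It controls the $\LL^1$-distance of two solutions by a weak distance of their data.

\begin{lemma}\label{weak}
Let $0<\rho\le r$, $0<\tau\le T$, $\Lambda=\lceil\log_2(2M/\rho)\rceil$, and let $\nu$ be as in Lemma \ref{core}. Consider
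\[
q^i~=~\sum_{j=1}^ms_j\,\chi_{[y^i_j,\infty)},\qquad y^i_1\le\dots\le y_m^i,\qquad|y_j^i|\le2\ell-\tau f'_M,\qquad i=0,1.
\]
Assume that the jumps $s_j$ have sum zero, have partial sums in $[-M,M]$, and form at most $N$ runs. Put $\eta=\max_k\big|\sum_{j\le k}s_j(y_j^1-y_j^0)\big|$. Then
\begin{equation}\label{ws}
\|S^\nu_\tau q^0-S^\nu_\tau q^1\|_{\LL^1}~\le~8\rho\ell+Q\eta,\qquad Q~=~C\left[N\Lambda+\frac r\rho\left(N+\frac{\ell}{\tau\lambda(r)}\right)\right].
\end{equation}
\end{lemma}

\noindent{\bf Proof. 1.} For $0\le\theta\le1$, let $u^\theta$ be the $\nu$-solution with jumps $s_j$ at $(1-\theta)y_j^0+\theta y_j^1$, and let $U^\theta$ be its potential, normalized to be $-f_\nu(0)t$ far to the left. The states and speeds belong to fixed finite sets, and the number of interactions is bounded uniformly in $\theta$. By induction on the interactions, $[0,1]$ splits into finitely many intervals, inside each of which the pattern of fronts is fixed and the interaction points are affine in $\theta$. We work inside one of them. At an interaction time we always use the outgoing cells.

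We denote a cell and its state by the same letter. On a cell $E$, we have $U^\theta=Ex-f_\nu(E)t+\alpha_E(\theta)$. Set
\[
\zeta(E)~=~\alpha_E'(\theta),\qquad \widehat E~=~(E,f_\nu(E))\in\R^2.
\]
The number $\zeta(E)$ does not change during the life of the cell. For all cells meeting at an interaction point $(t^\theta,x^\theta)$,
\begin{equation}\label{aff}
\alpha_E(\theta)~=~U^\theta(t^\theta,x^\theta)-Ex^\theta+f_\nu(E)t^\theta.
\end{equation}
So, among these cells, $\zeta(E)$ is an affine function of $\widehat E$.

Call a cell {\it original} if it belongs to the datum or to one of the Riemann fans at time $0$. Cells of the datum satisfy $|\zeta|\le\eta$ by the definition of $\eta$. In an initial fan $t^\theta=0$, so $\zeta$ is affine in the state, and again $|\zeta|\le\eta$.
\medskip

{\bf 2.} We resolve each interaction into {\it moves}. A move takes three consecutive cells $A,B,D$ at the interaction point, with the front $AB$ at least as fast as the front $BD$. It removes $B$ and inserts the Riemann fan from $A$ to $D$. Each move lowers the total variation by a fixed amount, or else preserves it and lowers the number of fronts. The process therefore stops, and it ends with admissible fronts of increasing speeds, that is, with the outgoing fan. Cells that appear only during the process are assigned $\alpha_E$ by \eqref{aff}.

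If $B$ lies between $A$ and $D$, the two fronts merge. If $A=D$, they disappear. New cells can be created only in the two remaining cases. We call them {\it right-born} if $D$ lies strictly between $A$ and $B$, and {\it left-born} if $A$ lies strictly between $B$ and $D$.

Let $E'$ be right-born, and let $E$ be its left neighbour just after the move. We claim that $|\zeta(E')|\le\eta$ and
\begin{equation}\label{link}
|\zeta(E')-\zeta(E)|~\le~2\eta\,\frac{|E'-E|}{|D-E|}\,.
\end{equation}
By symmetry, assume $A\le E<E'<D<B$. The convex envelope of $f_\nu$ on $[A,D]$ minus the chord $\widehat A\widehat B$ is convex, nonnegative and zero at $A$. It is therefore nondecreasing, and $\widehat E'$ lies on or above the segment $\widehat E\widehat B$. By convexity, $\widehat E'$ lies on or below the segment $\widehat E\widehat D$. Hence $\widehat E'$ is a convex combination of $\widehat E,\widehat B,\widehat D$, in which $\widehat E$ has weight at least $(D-E')/(D-E)$. By \eqref{aff}, $\zeta(E')$ is the same combination of $\zeta(E),\zeta(B),\zeta(D)$.

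The mirror statement holds for left-born cells. By induction, $|\zeta|\le\eta$ on all cells, and \eqref{link} follows. In particular, $|U^0-U^1|\le\eta$.
\medskip

{\bf 3.} A front carries one {\it wave} for each level between its two states, and the waves are ordered along the graph of the solution. A move creates no waves and preserves their order. It can only cancel the waves of $AB$ and $BD$ at the levels common to both. Each wave is assigned to the run of the datum from which it comes. Thus the surviving waves of a run $R$ are consecutive, and their levels form an interval that can only shrink. In particular, the number of runs never increases.

Call a cell {\it inner} to $R$ if there are waves of $R$ on both sides of it. Such a cell has been inner to $R$ since its birth. Suppose that it was right-born in a move $A,B,D$. The front $BD$ had the sign opposite to that of $R$, so $R$ has no waves to the right of $D$. From that move on,
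\begin{itemize}
\item no older cell to the right of the new cell is inner to $R$;
\item the level of the right end of $R$ does not lie beyond $D$.
\end{itemize}
The first property and its mirror image show that any inner cell to the right of a right-born inner cell is itself right-born, and is not older. So the inner cells of $R$ at time $\tau$ form three consecutive, possibly empty, groups: left-born, original and right-born.

Let $b$ be the level of the right end of $R$ at time $\tau$. Let $F$ and $F'$ be cells of the third group, with $F$ to the left of $F'$. The cell $F$ was present just after the birth of $F'$. So the left neighbour of $F'$ at that moment was either $F$ or a right-born inner cell between the two. Repeating this argument, we join $F'$ to $F$ by finitely many links $E,E'$, each of which satisfies \eqref{link} with $|D-E|\ge|b-E|$. Summing over the links gives
\begin{equation}\label{harnack}
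|\zeta(F')-\zeta(F)|~\le~2\eta\,\ln\frac{|b-F|}{|b-F'|}\,.
\end{equation}

{\bf 4.} At time $\tau$, define $Z$ on the waves of each front by interpolating linearly, in the level, the values of $\zeta$ on its two sides. Then $|Z|\le\eta$. An {\it arc} is a stretch of consecutive waves whose end levels differ by $\rho$, and $\Delta Z$ is the difference of the values of $Z$ at its ends. We claim that every family of non-overlapping arcs satisfies
\begin{equation}\label{arcs}
\sum|\Delta Z|~\le~C\eta\left[N\Lambda+\frac r\rho\left(N+\frac{\ell}{\tau\lambda(r)}\right)\right].
\end{equation}

At most $N$ arcs meet more than one run. On a run $R$, the function $Z$ is continuous and piecewise affine in the level, with break points at the inner cells. Cut $R$ at the first and last cell of each group. This produces the three pieces spanned by the groups and at most four pieces on which $Z$ is affine. Discard the boundedly many arcs which contain a cut or come within $\rho$ of an end of $R$. The discarded arcs and the affine pieces contribute at most $C\eta$. By \eqref{harnack} and its mirror image, the left-born and right-born pieces contribute at most $C\eta\Lambda$.

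For the middle piece, choose a maximal $\rho$-separated set of states of original inner cells, and let $k_R$ be its size. The $\rho$-neighbourhoods of these states contain all break points of the piece and meet at most $4k_R$ arcs. Outside them, $Z$ is affine on each of at most $k_R+1$ intervals. So the contribution is at most $C\eta(k_R+1)$.

Original inner cells persist up to time $\tau$. Keep every $\lceil r/\rho\rceil$-th of the chosen states in each run, and apply Lemma \ref{core}. This gives
\[
\sum_Rk_R~\le~\frac{2r}\rho\left(N+\frac{6\ell}{\tau\lambda(r)}\right),
\]
and \eqref{arcs} is proved.
\medskip

{\bf 5.} Divide $[-2\ell,2\ell]$ into at most $2N$ intervals $J$ on which both $u^0(\tau)$ and $u^1(\tau)$ are monotone. If they are monotone in opposite senses, their difference changes sign at most once on $J$, and $\int_J|u^0-u^1|\le4\eta$.

Suppose that both are nondecreasing; the remaining case is symmetric. Put
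\[
P^\theta(v)~=~\max_{x\in \overline J}\,(vx-U^\theta(\tau,x)),\qquad G~=~P^1-P^0.
\]
Take levels $v_j$ with spacing $\rho$ which span $[-M,M]$ and avoid all states. The derivatives of $P^0$ and $P^1$ are the generalized inverses of $u^0(\tau)$ and $u^1(\tau)$. They are monotone, with values in $\overline J$. Therefore
\[
\int_J|u^0-u^1|\,dx~=~\int|G'|\,dv~\le~2\rho|J|+\sum_j|G(v_{j+1})-G(v_j)|,
\]
and the last sum is at most $\int_0^1\sum_j|\partial_\theta P^\theta(v_{j+1})-\partial_\theta P^\theta(v_j)|\,d\theta$.

For all but finitely many $\theta$, there are two possibilities for the leftmost maximizer in $P^\theta(v_j)$. If it is interior, it is a front that crosses $v_j$ upward, and $\partial_\theta P^\theta(v_j)=-Z$ at the corresponding wave. If it is an endpoint of $J$, then $\partial_\theta P^\theta(v_j)=-\partial_\theta U^\theta$ at that endpoint, which is bounded by $\eta$ and independent of $j$.

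The maximizer is nondecreasing in $j$. Hence, with at most two exceptions of size at most $2\eta$, the nonzero terms of the integrand are values of $|\Delta Z|$ on non-overlapping arcs inside $J$. Summing over $J$ and using \eqref{arcs}, we obtain \eqref{ws}. \qed
\medskip

\noindent{\bf Proof of (C). 1.} Put $\rho=\delta r/48$, $\Lambda=\lceil\log_2(2M/\rho)\rceil$ and $\tau=T/(2\Lambda)$. At time $T/2$, replace each $\nu$-solution by the function $q$ of Lemma \ref{play}. By contraction, this changes the solution at time $T$ by at most $r\ell$. By \eqref{Nh} and Lemma \ref{ls}, the number of runs of $q$, and of its evolution, is at most an integer
\[
N~\le~\frac{C_\delta\,\Lambda\,\ell}{T\,\lambda((1-\delta)r)}\,.
\]
We may therefore take $Q$ in \eqref{ws} to be an integer with
\begin{equation}\label{Q}
N~\le~Q~\le~\frac{C_\delta\,\Lambda^2\,\ell}{T\,\lambda((1-\delta)r)}\,.
\end{equation}

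{\bf 2.} Consider a family of the modified solutions at a time $T/2+i\tau$, with $0\le i<\Lambda$, whose $\LL^1$-diameter is at most $D$. We claim that it splits into at most $2^{CQ\Lambda}$ subfamilies, each of diameter at most $D/2+22\rho\ell$ at time $T/2+(i+1)\tau$.

Round the values towards zero to multiples of $\rho$. This costs at most $4\rho\ell$ in $\LL^1$ and creates no new runs. Write each rounded function as a sum of $m\le2MN/\rho$ jumps $s_j=\pm\rho$ at points $y_1\le\dots\le y_m$.

First sort the functions by the sequence $(s_j)$, which is determined by at most $N$ turning values. Then divide $[-2\ell,2\ell]$ by a grid of mesh $\rho\ell/(MN)$, and sort by the grid intervals that contain the first jumps of the runs. Since these jumps are ordered, we get at most $(CM/\rho)^{2N}$ classes in all.

For two members of a class, the sum of $\rho|y_j-\tilde y_j|$ over one run is the $\LL^1$-distance of two monotone functions. These agree with the two members between the first jumps of this run and those of the next, and elsewhere they differ only within two grid intervals. It follows that
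\[
\sum_j\rho\,|y_j-\tilde y_j|~\le~(D+8\rho\ell)+4\rho\ell~=:~D'.
\]

Fix a member $y^*$ of the class. For every other member, the sequence $G_k=\sum_{j\le k}s_j(y_j-y_j^*)$ has variation at most $D'$. So it lies within $\kappa=D'/(4Q)$ of a sequence which starts from zero and makes at most $4Q$ steps $\pm\kappa$, several steps being allowed at the same index. The number of such sequences is at most
\[
3^{4Q}\binom{m+4Q}{4Q}~\le~2^{CQ\Lambda},
\]
because $m/Q\le2M/\rho$. Sort once more according to this sequence. Two members of one subfamily then satisfy the hypotheses of Lemma \ref{weak} with $\eta\le2\kappa$. After time $\tau$, and including the rounding errors, their distance is at most $16\rho\ell+D'/2=D/2+22\rho\ell$. This proves the claim.
\medskip

{\bf 3.} Start from $D=4M\ell$ and apply the claim $\Lambda$ times. At time $T$ we have at most $2^{CQ\Lambda^2}$ families, each of diameter at most $48\rho\ell=\delta r\ell$. Hence $\KK^\nu$ is covered by this number of balls of radius $(1+\delta)r\ell$, and (C) follows from \eqref{Q}. \qed

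\subsubsection{Lower estimate}

\noindent{\bf Proof of the lower bounds in Theorems \ref{main} and \ref{explicit}. 1.} Let $r=r_+$ and $\mu>\lambda(r)$, and put $k=\lfloor\delta L/(2T\mu)\rfloor$. We shall prove
\begin{equation}\label{low}
\HH_\ve(\WW)~\ge~\delta^2k/18.
\end{equation}
We may assume $k\ge1$. Take a closed chain whose ratio in \eqref{lambda} is less than $\mu$, and repeat it periodically. By averaging, it contains a string $v_0,\dots,v_m$ with exactly $k$ long steps and total cost less than $k\mu$. Choose $w_i>\w(v_{i-1},v_i)$ with $\sum_i w_i=k\mu$.

After rescaling, Definition \ref{defw} provides a {\it block} for each step. This is a solution on $[0,T]$ which equals $v_{i-1}$ to the left of a line of slope $f'(v_{i-1})$, and $v_i$ to the right of a line of slope $f'(v_i)$. The two lines are $Tw_i$ apart at time $T$, and we can arrange that the solution is constant near each of them.

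The right line of each block is parallel to the left line of the next. Thus, if the blocks are translated so that they are ordered and do not overlap at time $T$, they do not overlap at any earlier time. Filling the gaps with the constants $v_i$ gives an entropy solution on $[0,T]\times\R$.
\medskip

{\bf 2.} Define $p$ by $kp=2L-Tk\mu$, so that $kp\ge2L(1-\delta/4)$. Divide $[-L,L]$ into consecutive windows, of length $Tw_i+p$ for the long steps and $Tw_i$ for the others. Place each block in its window at time $T$. For each long step, choose the left or the right end of the window independently, with probability $1/2$. This defines a random element $u$ of $\WW$.

The two possible integrals of $u$ over a long window $J$ differ by at least $pr$. Fix $g\in\LL^1([-L,L])$, and set $Y_J=\min\{pr,|\int_J(u-g)|\}$. These $k$ variables are independent, take values in $[0,pr]$, and have mean at least $pr/2$. Their sum is at most $\|u-g\|_{\LL^1}$. Moreover $kpr/2\ge(1+\delta/2)\ve$, so $\ve\le(1/2-\delta/6)kpr$. By Hoeffding's inequality,
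\[
\mathrm{Prob}\big\{\|u-g\|_{\LL^1}\le\ve\big\}~\le~e^{-\delta^2k/18}.
\]
This proves \eqref{low}. Since $\HH_\ve(\WW)$ is finite by the upper bound in \eqref{m2}, letting $\mu\downarrow\lambda(r)$ shows that $\lambda(r)>0$ and gives the lower bound in \eqref{m1}.
\medskip

{\bf 3.} If $h\ge r_+$, then $(1-\delta/4)h\ge(1+\delta/2)\ve/L$. Hence Lemma \ref{ls} gives $\lambda((1+\delta/2)\ve/L)\le C_\delta\sigma(h)$. The lower bounds in \eqref{m2} and \eqref{m3} follow from that in \eqref{m1}, applied with $\delta/2$. \qed

\subsection{An application to oscillating fluxes}

We use Theorem \ref{main} to show that the gap in \eqref{m2} cannot be closed by estimates that depend only on the size of $\dd$. Let $L=M=T=1$ and $p=2^{-k}$, with $k\ge6$. For an integer $j$, let $e_j$ be the largest $e\le k$ such that $2^e$ divides $j$. Define
\[
f_k(u)~=~p\sin^3(2\pi u/p),\qquad g_k(u)~=~\left(1+\frac{e_j}{k}\right)f_k(u)\quad\text{for }u\in I_j:=[jp,(j+1)p].
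\]
Both fluxes are $C^2$, and their first derivatives are bounded uniformly in $k$. For both, $\dd(h)$ is comparable to $p\min\{1,(h/p)^3\}$. In the range below, with $\delta=1/2$, the two sides of \eqref{m2} thus have orders $1/p$ and $1/(p\ve)$.

\begin{proposition}
For $10p\le\ve\le1/4$,
\[
\HH_\ve(\WW)~\ge~\frac{c}{p\,\ve}-1\quad\text{for the flux }f_k,\qquad\HH_\ve(\WW)~\le~\frac{Ck^6}{p}\quad\text{for the flux }g_k.
\]
\end{proposition}

So $f_k$ attains the upper bound in \eqref{m2}, and $g_k$ attains the lower bound up to a power of $k$. At $\ve=10p$, the first entropy has order $\ve^{-2}$ and the second is $O(\ve^{-1}\log^6(1/\ve))$.
\medskip

\noindent{\bf Proof. 1.} Any two minimum points $a<b$ of $f_k$ are joined by an admissible stationary shock, so $\w(a,b)=0$. We can therefore go from the minimum point nearest to $-1/2$ to the one nearest to $1/2$ at no cost, making at least $c/\ve$ steps of length at least $3\ve/2$. By \eqref{return}, with $D=p$ and $\omega=8p$, the return costs at most $32p$. Hence $\lambda(3\ve/2)\le Cp\ve$, and \eqref{m1} gives the first bound.
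\medskip

{\bf 2.} Now let the flux be $g=g_k$, and let $\Pi_a$ denote its tangent line at $a$. Consider a solution as in Definition \ref{defw}. The widths at times $0$ and $1$ of the trapezoid between the two lines have sum $\bar w=2w-g'(b)+g'(a)$. Integrate over the trapezoid the equation for $u-v$ and the entropy inequality for $(u-v)^+$. This gives $|\Pi_a-\Pi_b|\le2\bar w$ on $[-1,1]$, and
\[
g\ge\Pi_b-2\bar w~\text{ on }[a,b]~\text{ if }a<b,\qquad g\le\Pi_a+2\bar w~\text{ on }[b,a]~\text{ if }b<a.
\]
Given a string of steps $v_0,\dots,v_m$ with such solutions, put $\vartheta=4\sum_i\bar w_i$ and $\Pi=\Pi_{v_0}$. Then $|g-\Pi|\le\vartheta$ at every $v_i$. Also $g\ge\Pi-\vartheta$ at the levels crossed upward, and $g\le\Pi+\vartheta$ at those crossed downward.
\medskip

{\bf 3.} Assume $\vartheta<p/(2k)$, and call a step long if its length is at least $5p$. We claim that the string has at most $k+3$ long steps.

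No interval $I_j$ is crossed entirely in both directions, since $g$ is at distance at least $p/2$ from the affine functions on it. Suppose that the first long step goes up; the other case is symmetric. After it, the string never descends by a total of $2p$. So all long steps go up, and their upper ends $z_1,\dots,z_s$ satisfy $z_{i+1}\ge z_i+3p$. Let $z_i\in I_{j_i}$.

Suppose that $\Pi$ is nondecreasing. For $j_i<j<j_s$,
\[
-p\left(1+\frac{e_j}k\right)~=~\min_{I_j}g~\ge~\Pi(z_i)-\vartheta~\ge~g(z_i)-2\vartheta~\ge~-p\left(1+\frac{e_{j_i}}k\right)-2\vartheta.
\]
Thus $e_j\le e_{j_i}$. Between two integers with the same value $e_j<k$ there is one with a larger value, and only two intervals $I_j\subset[-1,1]$ have $e_j=k$. Hence $e_{j_1},\dots,e_{j_{s-1}}$ is strictly decreasing, apart from at most one repetition of $k$. This gives $s\le k+3$. If $\Pi$ is decreasing, we argue in the reverse order.
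\medskip

{\bf 4.} Along a closed chain, $\sum_i\bar w_i=2\sum_iw_i$. Repeat the chain $k+4$ times and cut it into strings with $k+4$ long steps each. By Step 3, each string has $\sum_i\bar w_i\ge p/(8k)$. Therefore $\lambda(5p)\ge cp/k^2$, and \eqref{m1} with $\delta=1/2$ gives the second bound. \qed

\end{document}
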